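\documentclass[12pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{defn}{Definition}[section]
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{constr}[defn]{Construction}

\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\ch}{\mathsf{ch}}
\newcommand{\Fr}{\mathsf{Fr}}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\epsilon}{\varepsilon}

\title{Vector bundles from corrupted cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the inference of a vector bundle from alignments along the edges of a fine cubical mesh. Each alignment is a noisy measurement of parallel transport with probability $p$, and a uniformly random outlier otherwise.
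On manifolds of dimension $m\geq3$, we recover the bundle and its holonomy in polynomial time for every $p$ above the bond percolation threshold $p_c$ of $\Z^m$, at a positive noise level that does not depend on the mesh size. The threshold is sharp.
We also show that part of the topology has no threshold: the rational Chern and Pontryagin classes of degree less than $m/2$ can be recovered for every $p>0$.
The bound $m/2$ is sharp as well. For $p<p_c$, these classes are the only stable information that can be recovered about complex vector bundles on the torus, and no Stiefel--Whitney class can be recovered.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context and problem statement}

One way to describe a vector bundle with finite data is to place a frame at each vertex of a mesh and to record, along each edge, the matrix that aligns the two frames. Such data arise in cryo-electron microscopy, in local principal component analysis, and in synchronization problems.
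Scoccola and Perea \cite{SP} showed that the matrices determine a bundle if they satisfy the cocycle condition up to a small error on \emph{every} triangle. One wrong matrix is enough to violate this hypothesis. The first open problem in \cite[Section~8]{SP} asks for algorithms that infer topological information in the presence of outliers.

We address this problem for random outliers on meshes of bounded degree, where a vertex has too few neighbors to outvote its errors. We ask how many outliers can be tolerated, and what can still be learned when there are more.

\paragraph{The model.}
Let $G$ be $O(d)$ with $d\geq2$, or $U(d)$ with $d\geq1$. Let $M$ be a closed connected smooth $m$-manifold, decomposed into cubes. Cut each cube into $n^m$ equal cubes and let $\Gamma_n$ be the resulting graph.
The unknown is a vector bundle $E\to M$ with structure group $G$ and a $G$-connection $\nabla$. Each vertex of $\Gamma_n$ carries an arbitrary unknown orthonormal frame. In these frames, parallel transport from $v$ to a neighbor $u$ is a matrix $\tau_{uv}\in G$.

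We fix an orientation of each edge and observe
\[
\Omega_{uv}=\tau_{uv}\,\xi_{uv},
\]
where the errors $\xi_{uv}\in G$ are independent. With probability $p\in(0,1)$ the edge is an \define{inlier} and its error has law $\mu$. Otherwise it is an \define{outlier} and its error is Haar distributed. We are not told which edges are outliers.
We assume that $\mu$ has a smooth density invariant under conjugation and inversion. The \define{noise level} is $\sigma=\int\|\xi-\id\|\,d\mu(\xi)$, in the operator norm.

\begin{defn}
An invariant of $(E,\nabla)$ is \define{recoverable} if, for all $\kappa,\eta>0$ and all large $n$, some function of $\Omega$ returns it with probability at least $1-\eta$. This must hold for all frames and for all $(E,\nabla)$ whose curvature $F$ satisfies $\|F\|,\|\nabla F\|\leq\kappa$.

Two bundles with connection are \define{indistinguishable} if there is $c>0$ such that, for all large $n$, every test for deciding between them errs with probability at least $c$ on one of them, for some frames.
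\end{defn}

Estimators may depend on $M,G,p,\mu,\kappa,\eta$. Running time counts arithmetic operations on real numbers, with these parameters fixed.

\subsection{Contributions}

Let $p_c$ be the critical probability of bond percolation on $\Z^m$.

\paragraph{Reconstruction above the percolation threshold.}
Our main result says that the whole bundle can be recovered as soon as the inliers percolate.

\begin{thmx}\label{thmA}
Let $m\geq3$ and $p>p_c$. There is $\sigma_0>0$, depending only on $p$, $m$, and $d$, such that the following holds for every $M$ whenever $\sigma\leq\sigma_0$.
The isomorphism class of $E$ is recoverable in time polynomial in $n$.
So is parallel transport along the edges of any fixed smooth triangulation of $M$, up to a change of frames and to any fixed accuracy.
\end{thmx}

The output is a discrete approximate cocycle without outliers, to which the methods of \cite{SP} apply. For $m=3$, numerical estimates give $p_c\approx0.249$, so three quarters of the alignments may be wrong.

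The proof has three steps. Inside blocks of constant size, we certify alignments by looking for consistent cycles. We then average products of certified alignments over exponentially many routes, which gives an unbiased estimate of transport along a segment, with variance bounded independently of its length. Finally, we estimate the traces of finitely many holonomies, and these determine the bundle.

\paragraph{Classes that survive any rate of corruption.}
Some topology can be recovered even when the inliers form only small isolated clusters.

\begin{thmx}\label{thmB}
Let $p>0$ and $\sigma<1$. The rational Chern classes (if $G=U(d)$) and the rational Pontryagin classes (if $G=O(d)$) of cohomological degree less than $m/2$ are recoverable, in time linear in the number of edges.
\end{thmx}

\paragraph{Optimality.}
Neither $p_c$ nor $m/2$ can be improved.

\begin{thmx}\label{thmC}
Let $M$ be the standard torus of dimension $m\geq2$, let $p<p_c$, and let $\mu$ be any law as above.
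\begin{enumerate}
\item Any two flat $G$-connections are indistinguishable. In particular, if $G=O(d)$, neither the isomorphism class of $E$ nor any Stiefel--Whitney class $w_i$ with $1\leq i\leq\min(d,m)$ is recoverable.
\item Let $E_0,E_1$ be complex bundles of equal rank whose Chern classes agree in degrees less than $m/2$. Then, for some bundle $W$, there are indistinguishable connections on $E_0\oplus W$ and $E_1\oplus W$.
\item If $d$ is large in terms of $m$, no rational Chern class $c_i$ or Pontryagin class $p_i$ of degree in $[m/2,m]$ is recoverable.
\end{enumerate}
\end{thmx}

For example, take bundles of large rank on the torus and $p<p_c$. Then $c_1$ is recoverable if and only if $m\geq5$, and $p_1$ is recoverable if and only if $m\geq9$. Orientability is never recoverable.

We also show that the randomness of the small errors is essential. If they are chosen in the worst case, as in \cite{SP}, then no positive rate of outliers can be tolerated (Proposition~\ref{adversary}).

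Theorem~\ref{thmA} does not cover surfaces. Its constants are large, and we have not implemented the algorithm.

\subsection{Related work}

\paragraph{Vector bundles from data.}
The guarantees in \cite{SP,Tin,TP} require uniformly small errors. Singer and Wu \cite{SW} detect orientability with a spectral method that is robust to outliers. We know of no earlier threshold for recovering the isomorphism class of a vector bundle from corrupted alignments.

\paragraph{Synchronization.}
The model with uniformly random outliers is due to Singer \cite{Singer}, and cycle consistency is a standard way to detect them \cite{LS}.
The closest work is that of Abbe, Massouli\'e, Montanari, Sly, and Srivastava \cite{AMMSS}; see also \cite{GS}. They consider the trivial flat bundle on $\Z^m$. For $m\geq3$ and sufficiently small total noise, they estimate relative frames by averaging over the unpredictable paths of Benjamini, Pemantle, and Peres \cite{BPP}. They also use percolation to prove impossibility at large noise.
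We take both ideas from them. What we add is a block construction that reaches $p_c$, the treatment of curvature and topology, and the results on characteristic classes. Our paths are a variant of those in \cite{BPP,HM}.

\paragraph{Gauge theory and moment matching.}
That traces of holonomies determine a connection is classical \cite{Giles}. The estimator behind Theorem~\ref{thmB} is a debiased form of the plaquette formula for topological charge \cite{DFRV}. The lower bound in Theorem~\ref{thmC}(2) matches invariant moments, as is done for multi-reference alignment in \cite{BNR}.

\subsection{Structure of the paper}

Section~\ref{background} fixes notation and states the results we quote. Section~\ref{segments} estimates transport along a segment, and Section~\ref{reconstruction} deduces Theorem~\ref{thmA}. Sections~\ref{classes} and~\ref{limits} prove Theorems~\ref{thmB} and~\ref{thmC}. Section~\ref{future} lists open questions. Two auxiliary constructions are in Appendix~\ref{appendix}.

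\section{Background}\label{background}

\subsection{Meshes, cochains, and connections}

The cubes of $M$ are smoothly embedded copies of $[0,1]^m$, glued along faces by isometries. Every closed smooth manifold has such a decomposition, obtained by subdividing a smooth triangulation. Away from the $(m-2)$-skeleton, $\Gamma_n$ is locally isomorphic to $\Z^m$. We fix a Riemannian metric on $M$. We write $\|\cdot\|_\Fr$ for the Frobenius norm and $|\cdot|$ for the maximum norm of a vector.

A \define{cochain} on a graph is a family $\Omega_{uv}\in G$ with $\Omega_{vu}=\Omega_{uv}^{-1}$. For a walk $P$, let $\Omega_P$ be the ordered product along $P$. A change of frames acts by $(g\cdot\Omega)_{uv}=g_u\Omega_{uv}g_v^{-1}$. A matrix-valued function $Z$ is \define{covariant from $u$ to $v$} if $Z(g\cdot\Omega)=g_uZ(\Omega)g_v^{-1}$.

By the invariance of $\mu$, the model does not depend on the orientations of the edges and is compatible with changes of frames. The mean error commutes with $G$ and is self-adjoint, so
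\[
\Ex\,\xi_{uv}=\lambda\,\id,\qquad\lambda\geq p(1-\sigma).
\]
Since $p<1$, the law of $\xi_{uv}$ has a smooth and strictly positive density.

We use the standard bound of holonomy by curvature. A loop that bounds a disk of area $A$ has holonomy within $\kappa A$ of $\id$. If two loops are joined by a homotopy of area $A$, the traces of their holonomies differ by at most $d\kappa A$.

\subsection{Percolation}

The inliers form a bond percolation with parameter $p$. We need four known facts.
\begin{enumerate}
\item[(P1)] If $m\geq3$ and $p>p_c$, a half-space of $\Z^m$ almost surely contains an infinite cluster \cite{GM}.
\item[(P2)] If $m\geq3$ and $p>p_c$, there is $c>0$ such that the following holds for large $\ell$. The configuration restricted to a cube of side $\ell$ has two distinct clusters of diameter at least $\sqrt\ell$ with probability at most $e^{-c\sqrt\ell}$ (\cite[Theorem~3.1]{Pis}, together with \cite{GM}).
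\item[(P3)] Let $A$ be an increasing event and $p'<p$. The $\Prob_p$-probability that $A$ holds, and still holds after deleting any one edge, is at least $1-\frac{p}{p-p'}(1-\Prob_{p'}(A))$ \cite[Theorem~2.45]{Gri}.
\item[(P4)] If $p<p_c$, the cluster of the origin has at least $s$ edges with probability at most $Ce^{-cs}$ \cite[Theorem~6.75]{Gri}.
\end{enumerate}

\subsection{Distances between laws}

The quantity $1+\chi^2$ is multiplicative over independent components. Total variation satisfies $\mathsf{TV}\leq\sqrt{\chi^2}$ and $1-\mathsf{TV}\geq1/(2+2\chi^2)$. The two error probabilities of any test add up to at least $1-\mathsf{TV}$. See \cite[Chapter~2]{Tsy}.

\section{Transport along a segment}\label{segments}

Throughout this section, $m\geq3$ and $p>p_c$. The graph is $\Z^m=\Z\times\Z^{m-1}$ and $\tau=\id$ on every edge, so that $\Omega=\xi$. Our aim is a covariant estimator between distant vertices with mean $\id$ and bounded variance.

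\subsection{Crossing a block}

\begin{constr}\label{block}
Fix a large even integer $\ell$ and $\delta>0$. Let $t\in\Z$ and $y,z\in\Z^{m-1}$ with $|y-z|\leq\ell/4$. Let $Q$ be the cube of vertices $(x_1,x')$ with $0\leq x_1-t(\ell+1)\leq\ell$ and $|x'-y|\leq\ell/2$. Put
\[
u=(t(\ell+1),y),\qquad v=(t(\ell+1)+\ell,z),\qquad v^+=((t+1)(\ell+1),z).
\]
A \define{certificate} is a pair $(P,P')$ of edge-disjoint paths in $Q$ from $u$ to $v$ with $\|\Omega_P-\Omega_{P'}\|\leq\delta$. If there is one, take the first in a fixed translation-invariant ordering and set $X_t(y,z)=\Omega_P\Omega_{vv^+}$. Otherwise set $X_t(y,z)=0$.
\end{constr}

The matrix $X_t(y,z)$ has norm at most $1$ and is covariant from $u$ to $v^+$. Different values of $t$ use disjoint sets of edges.

Let $\rho=\lceil\sqrt\ell\,\rceil$, and let $D_u$ be the half-box of vertices of $Q$ within distance $\rho$ of $u$. Let $A_u$ be the event that, after deleting any one edge, $u$ is still joined by inliers in $D_u$ to a vertex at distance $\rho$. Define $D_v$ and $A_v$ in the same way. Both events have the same probability $\theta$.

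\begin{lem}\label{ideal}
There is $\theta_0=\theta_0(p,m)>0$ such that $\theta\geq\theta_0$ for all large $\ell$. Given $\beta>0$, for every sufficiently large $\ell$ there are $\delta,\sigma_0>0$ such that $\sigma\leq\sigma_0$ implies
\[
\Ex\,\big\|X_t(y,z)-1_{A_u}1_{A_v}\,\xi_{vv^+}\big\|\leq\beta.
\]
\end{lem}

\begin{proof}
Fix $p'\in(p_c,p)$. By (P1), there is a half-box $D'$ around $u$, of radius independent of $\ell$, that is joined to infinity in the half-space with $\Prob_{p'}$-probability at least $1-(p-p')/(2p)$. By (P3), with probability at least $1/2$, the set $D'$ remains joined to distance $\rho$ after deleting any one edge. If also every edge of $D'$ is an inlier, then $A_u$ holds, because $D'$ stays connected when an edge is deleted. Both events are increasing, so Harris's inequality gives $\theta\geq\theta_0$.

Let $q$ be the number of edges of $Q$. Let $U$ be the event that, after deleting at most one edge, $Q$ has at most one inlier cluster of diameter at least $\rho$. Deleting a given edge amounts to conditioning it to be an outlier, so (P2) gives
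\[
\Prob(U^c)\leq\Big(1+\frac{q}{1-p}\Big)e^{-c\sqrt\ell}.
\]
On $U$, the event $A_u\cap A_v$ holds exactly when no single deletion separates $u$ from $v$ in the inlier graph of $Q$. By Menger's theorem, this means that $u$ and $v$ are joined by two edge-disjoint inlier paths.

Let $H$ be the event that every inlier of $Q$ has $\|\xi-\id\|\leq\delta/(2q)$ and that no certificate contains an outlier. If a pair of edge-disjoint paths contains an outlier, then $\Omega_P\Omega_{P'}^{-1}$ is Haar distributed. Hence, for a constant $C_\ell$ bounding the number of pairs,
\[
\Prob(H^c)\leq\frac{2q^2\sigma}{\delta}+C_\ell\,\mathrm{Haar}\{g:\|g-\id\|\leq\delta\}.
\]
The last term tends to $0$ with $\delta$, since $G$ has positive dimension.

On $H$, the certificates are exactly the pairs of edge-disjoint inlier paths, and each of these paths has $\|\Omega_P-\id\|\leq\delta/2$. So the expectation in the statement is at most $\delta+2\Prob(U^c)+2\Prob(H^c)$. Choose first $\ell$, then $\delta$, then $\sigma_0$.
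\end{proof}

\begin{lem}\label{moments}
There is $C_0=C_0(p,m)\geq1$ with the following property. Given $\epsilon>0$, for every sufficiently large $\ell$ there are $\delta,\sigma_0>0$ such that, if $\sigma\leq\sigma_0$, then $\Ex X_t(y,z)=a(z-y)\,\id$ for a nonzero scalar $a(z-y)$. Moreover, $W_t(y,z)=X_t(y,z)/a(z-y)$ satisfies
\[
\Big\|\Ex\big[W_t(y,z)\otimes\overline{W_t(y',z')}\big]\Big\|\leq
\begin{cases}
1&\text{if }|y-y'|>\ell,\\
1+\epsilon&\text{if }|y-y'|>2\rho\text{ and }|z-z'|>2\rho,\\
C_0&\text{in all cases.}
\end{cases}
\]
\end{lem}

\begin{proof}
Conjugating all errors by the same element of $G$ preserves their joint law and the set of certificates. So the mean of $X_t(y,z)$ commutes with $G$ and is a scalar $a$.

Take $\sigma_0\leq1/2$, so that $\lambda\theta^2\geq a_0:=p\theta_0^2/2$. The variables $1_{A_u}$, $1_{A_v}$, and $\xi_{vv^+}$ are independent, so Lemma~\ref{ideal} gives $|a-\lambda\theta^2|\leq\beta$. For $\beta\leq a_0/2$ we get the third bound with $C_0=4/a_0^2$.

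If $|y-y'|>\ell$, the two factors use disjoint edges and the expectation is the identity.

In the second case, the four half-boxes and the two final edges are pairwise edge-disjoint. Replacing both factors by their approximations from Lemma~\ref{ideal}, we bound the norm by $((\lambda\theta^2)^2+2\beta)/(\lambda\theta^2-\beta)^2$. This is at most $1+\epsilon$ if $\beta$ is small in terms of $a_0$ and $\epsilon$.
\end{proof}

The normalization is exact, which matters because we will multiply on the order of $n$ of these matrices. It uses only the finitely many constants $a(\cdot)$, which are determined by $p$ and $\mu$.

\subsection{Averaging over routes}

A \define{spindle} of length $L$ and width constant $C$ is the set of vertices with $0\leq x_1\leq L$ such that
\[
|x_2|,|x_3|\leq C\big(1+\min(x_1,L-x_1)\big)^{2/3}\qquad\text{and}\qquad|x_i|\leq C\ \text{ for }i>3.
\]
It has $O(L^{7/3})$ edges.

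\begin{prop}\label{segment}
There are $\ell,\sigma_0,C$, depending only on $p,m,d$, such that the following holds for $\sigma\leq\sigma_0$. For every $L=T(\ell+1)$ with $T\geq1$, there is a function $Z$ of the edges of the spindle of length $L$ and width constant $C$ that is covariant from $(0,0)$ to $(L,0)$, is computable in time polynomial in $L$, and satisfies
\[
\Ex Z=\id,\qquad\Ex\|Z\|_\Fr^2\leq C.
\]
\end{prop}

\begin{proof}
Let $S$ be the random path of Lemma~\ref{paths}. Let $J_1,\dots,J_{T-1}$ be independent of each other and of $S$, and uniform in $\{0,\dots,\lfloor\ell/10\rfloor\}^2$. Let $J_0=J_T=0$. Define a random \define{route} by
\[
y_t=\lfloor\ell S(t)/20\rfloor+J_t\in\Z^2\subseteq\Z^{m-1}.
\]
Then $y_0=y_T=0$ and $|y_{t+1}-y_t|\leq\ell/4$. Let $Z$ be the average over routes of
\[
W_0(y_0,y_1)\,W_1(y_1,y_2)\cdots W_{T-1}(y_{T-1},y_T).
\]
It is covariant, and it uses only edges of a spindle by Lemma~\ref{paths}(1). By Lemma~\ref{paths}(3), the route is driven by a Markov chain with polynomially many states. So $Z$ can be computed by multiplying $T$ transition matrices with $d\times d$ blocks. For each route the factors are independent and have mean $\id$, so $\Ex Z=\id$.

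For the second moment, take two independent routes $y$ and $y'$. Let $n_t$ be the indicator of $|S(t)-S'(t)|\leq24$, let $N=\sum_tn_t$, and let $c_t$ be the indicator of $|y_t-y_t'|\leq2\rho$. Note that $|y_t-y_t'|\leq\ell$ implies $n_t=1$. We have $\Ex\|Z\|_\Fr^2\leq d\,\|\Ex[Z\otimes\overline Z]\|$. Independence across $t$ and Lemma~\ref{moments} give
\[
\big\|\Ex[Z\otimes\overline Z]\big\|\leq\Ex_{y,y'}\prod_{t=0}^{T-1}(1+\epsilon)^{n_t}\,C_0^{\,c_t+c_{t+1}}.
\]
Given $S$ and $S'$, the variables $c_1,\dots,c_{T-1}$ are independent. Each equals $1$ with probability at most $n_t(4\rho+1)^2/(\ell/10)^2\leq C'n_t/\ell$, for an absolute constant $C'$. The right side is therefore at most
\[
C_0^2\ \Ex\Big[\big((1+\epsilon)(1+C'C_0^2/\ell)\big)^N\Big].
\]
Since $C_0$ does not depend on $\epsilon$ or $\ell$, we can make the base of the power at most $1+\epsilon_0$. Lemma~\ref{paths}(2) then gives $\Ex\|Z\|_\Fr^2\leq2dC_0^2$.
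\end{proof}

\section{Reconstruction above the threshold}\label{reconstruction}

We return to the mesh $\Gamma_n$ and to a curved connection. We assume that $m\geq3$, $p>p_c$, and $\sigma\leq\sigma_0$, with $\sigma_0$ from Proposition~\ref{segment}. All bounds are uniform over frames and over connections with the given bound $\kappa$.

\subsection{Traces of holonomies}

The spindles are wide enough to average out the errors. We now show that they are also thin enough for the curvature inside them to be statistically invisible.

\begin{prop}\label{wilson}
Let $c$ be a piecewise smooth loop in $M$ and let $\eta>0$. There is a polynomial-time estimator that, for all large $n$, is within $\eta$ of the trace of the holonomy of $c$ with probability at least $1-\eta$.
\end{prop}

\begin{proof}
By Lemma~\ref{polygons}, there is $r$ such that, for every $N$, there are $N$ disjoint embedded polygons with at most $r$ sides whose holonomy traces are within $\eta/3$ of that of $c$. Their sides are parallel to the axes and avoid the $(m-2)$-skeleton. Fix $N$, to be chosen below, and round the polygons to closed walks in $\Gamma_n$. This changes their traces by $O(1/n)$.

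On each side, set aside between $R$ and $R+\ell$ edges at each end, so that the middle part has length divisible by $\ell+1$. Place a spindle around each middle part. We claim that, for a large constant $R$ and all large $n$, the spindles are pairwise disjoint and contain none of the edges set aside. Near a corner this holds because a spindle has width $O(x^{2/3})$, which is less than $x$, at distance $x\geq R$ from the corner. Elsewhere it holds because sides that do not meet are at distance of order $n$, while the widths are $O(n^{2/3})$.

For each polygon, multiply in order the estimators $Z$ of its spindles and the matrices $\lambda^{-1}\Omega_e$ of the edges set aside, and take the trace. Our estimator is the average of these $N$ traces. It is invariant under changes of frames, so we may choose the frames when analyzing it.

In each spindle, transport one frame along the axis. Then transport it from the axis to every other vertex, changing the remaining coordinates one at a time in a fixed order. Each edge of the spindle closes up with these paths to a loop that bounds $O(n^{2/3})$ squares, each of area $O(n^{-2})$. Hence
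\[
\|\tau_e-\id\|=O(n^{-4/3})
\]
for every edge $e$ of a spindle.

Consider the modified model in which $\tau_e$ is replaced by $\id$ on these edges. The errors have a smooth positive density, so each edge contributes $O(n^{-8/3})$ to the $\chi^2$-divergence between the two models. There are $O(n^{7/3})$ such edges. So the two models are at total variation distance $O(n^{-1/6})$.

In the modified model, Proposition~\ref{segment} applies to each spindle. All factors are independent, and each has as its mean the true transport along its part of the polygon. So the $N$ traces are independent, and their means are the true traces of the rounded polygons. By submultiplicativity of the Frobenius norm, their variances are bounded by a constant that depends on $r$ but not on $N$ or $n$. Choose $N$ using Chebyshev's inequality, and then take $n$ large.
\end{proof}

\subsection{From traces to an approximate cocycle}

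\begin{lem}\label{separate}
Let $K$ be a finite connected simplicial complex and let $\delta>0$. There are closed walks $c_1,\dots,c_r$ in $K$ and $\eta>0$ with the following property. If two cochains satisfy $|\tr\Lambda_{c_i}-\tr\Lambda'_{c_i}|\leq\eta$ for all $i$, then, for some $g$, we have $\|\Lambda'_e-(g\cdot\Lambda)_e\|_\Fr<\delta$ on every edge.
\end{lem}

\begin{proof}
After trivializing along a spanning tree, a cochain is an orthogonal or unitary representation of the fundamental group of the $1$-skeleton. Two such representations with the same character are conjugate in $G$. So the compact set of pairs $(\Lambda,\Lambda')$ that violate the conclusion is covered by the open sets $\{|\tr\Lambda_c-\tr\Lambda_c'|>1/k\}$, for closed walks $c$ and integers $k\geq1$. Take a finite subcover.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $K$ be a smooth triangulation of $M$, let $\Lambda$ be the cochain of parallel transports along its edges, and let $\delta>0$. Take $c_1,\dots,c_r$ and $\eta$ from Lemma~\ref{separate}. Fix a finite set of cochains that approximates the $r$ traces of every cochain to within $\eta/3$.

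By Proposition~\ref{wilson}, we can estimate all $r$ traces of $\Lambda$ to within $\eta/3$, with probability as close to $1$ as we wish. Output a member $\widehat\Lambda$ of the finite set whose traces are within $2\eta/3$ of the estimates. Then $\widehat\Lambda$ is within $\delta$ of $\Lambda$ up to a change of frames. This proves the second claim.

For the first claim, trivialize $E$ over the open star of each vertex of $K$ by radial transport. This gives an exact cocycle $\Lambda^0$ for $E$ on the star cover. The matrices $\Lambda^0_{ij}(y)$ and $\Lambda_{ij}$ differ by the holonomy of the triangle with vertices $i,j,y$. Choose $K$, in terms of $\kappa$, so fine that this difference is less than $1/100$ in Frobenius norm, and take $\delta=1/100$. Then $\widehat\Lambda$ is within $1/50$ of an exact cocycle for $E$.

This determines $E$. Indeed, let $\Lambda^0$ and $\Lambda^1$ be exact cocycles at distance less than $1$, and let $\{\varphi_j\}$ be a partition of unity subordinate to the cover. The matrices $f_i=\sum_j\varphi_j\Lambda^0_{ij}\Lambda^1_{ji}$ satisfy $\|f_i-\id\|<1$ and $\Lambda^0_{ki}f_i=f_k\Lambda^1_{ki}$. So they define an isomorphism between the two bundles. Since $\widehat\Lambda$ lies in a fixed finite set, the isomorphism class can be read from a fixed table.
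\end{proof}

For $G=O(d)$, the output $\widehat\Lambda$ is a discrete $(1/10)$-approximate cocycle in the sense of \cite{SP}. The bundle they associate to it is $E$, by the stability statement in their Theorem~A.

\section{Characteristic classes at any rate of corruption}\label{classes}

The estimator in this section uses only the squares of the mesh. A class of degree $2j$ leaves a signal of size $n^{-2j}$ at each of about $n^m$ vertices. Averaging reduces the noise to size $n^{-m/2}$, which is smaller than the signal when $2j<m/2$.

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $4j<m$, and let $\omega$ be a closed form of degree $m-2j$, twisted by the orientation bundle. We estimate $I=\int_M\tr(F^j)\wedge\omega$. In the coordinates of one of the cubes of $M$, the integrand is
\[
\sum_{\mathbf a}\omega_{\mathbf a}(x)\,\tr\big(F_{a_1b_1}(x)\cdots F_{a_jb_j}(x)\big)\,dx.
\]
Here $\mathbf a=(a_1,b_1,\dots,a_j,b_j)$ ranges over lists of distinct indices, and the smooth functions $\omega_{\mathbf a}$ depend only on $\omega$.

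Let $x$ be the lowest corner of a small cube. Let $\square_{ab}$ be the boundary of the square at $x$ in the directions $a$ and $b$, based at $x$ and oriented so that
\[
\tau_{\square_{ab}}=\id-n^{-2}F_{ab}(x)+O(n^{-3}).
\]
Define
\[
Y_{\mathbf a}(x)=\tr\prod_{i=1}^j\big(\id-\lambda^{-4}\,\Omega_{\square_{a_ib_i}}\big),\qquad
\widehat I=n^{2j-m}\sum_{x,\mathbf a}\omega_{\mathbf a}(x)\,Y_{\mathbf a}(x),
\]
where the sum runs over all small cubes of $M$. Note that $\lambda>0$, since $\sigma<1$.

The $j$ squares in the product are edge-disjoint, because the indices are distinct. Also $\Ex\,\Omega_\square=\lambda^4\tau_\square$. Therefore
\[
\Ex\,Y_{\mathbf a}(x)=n^{-2j}\big(\tr(F_{a_1b_1}(x)\cdots F_{a_jb_j}(x))+O(1/n)\big),
\]
and $\Ex\widehat I=I+O(1/n)$. The $O(n^m)$ variables $Y_{\mathbf a}(x)$ are bounded, and each is independent of all but a bounded number of the others. So $\widehat I$ has variance $O(n^{4j-m})$, which tends to $0$.

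Let $\omega$ run over representatives of a basis of cohomology. By Poincar\'e duality, we obtain a consistent estimate of the real class of $(\sqrt{-1}/2\pi)^j\tr(F^j)$, which is $j!\,\ch_j(E)$. This class lies in the image of integral cohomology, so rounding recovers it exactly.

Newton's identities express the rational class $c_j$ in terms of $\ch_1,\dots,\ch_j$. For real bundles, use $p_i(E)=(-1)^ic_{2i}(E\otimes\mathbb C)$.
\end{proof}

\section{Limits of inference}\label{limits}

To prove that two bundles with connection are indistinguishable, we may choose the frames independently and uniformly at random. We may also give the test additional information.

\subsection{Below the percolation threshold}

Let $M$ be the torus and fix $p<p'<p_c$. Let $k$ be the density of $\mu$. We generate the errors as follows. Each edge is \define{active} with probability $p'$, in which case its error has the smooth positive density
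\[
k'=(p/p')\,k+1-p/p'.
\]
Otherwise its error is Haar distributed.

We reveal the set of active edges, whose law does not depend on the bundle. Given this set, the inactive edges carry no information, and the observations on different active clusters are independent.

Clusters with fewer than $n/2$ edges have the same distribution as in $\Z^m$. By (P4), with probability tending to $1$ every cluster has $O(\log n)$ edges. In that case a cluster with $s$ edges lies in an embedded box of side $O(s/n)$.

\begin{lem}\label{matching}
Let $L_1,\dots,L_N$ be complex line bundles with unitary connections. For $w\in\Z^N$, write $L^w=\bigotimes_aL_a^{w_a}$. Let $4j\geq m$, and suppose that $w^1,\dots,w^d$ and $\tilde w^1,\dots,\tilde w^d$ satisfy
\[
\sum_iP(w^i)=\sum_iP(\tilde w^i)\quad\text{for every polynomial $P$ of degree less than $j$.}
\]
Then $\bigoplus_iL^{w^i}$ and $\bigoplus_iL^{\tilde w^i}$, with the induced connections, are indistinguishable. So are their underlying real bundles. Both statements persist after adding trivial summands.
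\end{lem}

\begin{proof}
Consider a cluster with $s=O(\log n)$ edges. Trivialize each $L_a$ along a spanning tree of the cluster. Its transport along an edge $e$ is then $\exp(\sqrt{-1}\,\alpha_{e,a})$, with $|\alpha_{e,a}|\leq Cs^2/n^2$. So the first bundle has
\[
\tau_e=\exp\Big(\sum_a\alpha_{e,a}D_a\Big),\qquad D_a=\sqrt{-1}\,\mathrm{diag}(w^1_a,\dots,w^d_a).
\]
The second bundle has the same form, with the same numbers $\alpha_{e,a}$ and with matrices $\tilde D_a$. We regard $D$ and $\tilde D$ as elements of $\mathfrak g^N$, where $\mathfrak g$ is the Lie algebra of $G$; this covers the real case and trivial summands as well. By hypothesis, every word of length less than $j$ has the same trace on $D$ and on $\tilde D$.

For any $B\in\mathfrak g^N$, define functions of the observations on the cluster by
\[
\Phi_B(\Omega)=\prod_ek'\Big(\exp\Big(-\sum_a\alpha_{e,a}B_a\Big)\,\Omega_e\Big),\qquad
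f_B(\Omega)=\int\Phi_B(g\cdot\Omega)\,dg.
\]
With random frames, the two laws on the cluster have densities $f_D$ and $f_{\tilde D}$.

For fixed $\Omega$, the function $B\mapsto f_B(\Omega)$ is invariant under simultaneous conjugation by $G$. So is its Taylor term of each degree $r$ at $B=0$. By the first fundamental theorem of matrix invariants \cite{Pro}, this term is a polynomial in the traces of words of length at most $r$. Hence the Taylor terms of degree less than $j$ agree at $D$ and $\tilde D$.

To bound the remainder, put $A=\sum_{e,a}|\alpha_{e,a}|\leq Cs^3/n^2$, which is at most $1$ for large $n$. The derivatives of $\log k'$ are bounded. So, for $t\in[0,1]$ and $B\in\{D,\tilde D\}$, we have pointwise
\[
|\partial_t^j\Phi_{tB}|\leq CA^j\Phi_0,\qquad\Phi_B\geq\Phi_0/C.
\]
These inequalities survive averaging over $g$. Thus $|f_D-f_{\tilde D}|\leq CA^jf_{\tilde D}$, and the cluster contributes at most $Cs^{6j}n^{-4j}$ to the $\chi^2$-divergence.

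By (P4), the sum of these bounds over all clusters with $O(\log n)$ edges has expectation $O(n^{m-4j})=O(1)$. So, with probability at least $1/2$ over the active set, the total $\chi^2$-divergence is bounded by a constant. The two error probabilities of any test therefore add up to at least a positive constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
(1) A flat connection is trivial on an embedded box. So, when all clusters are small, the conditional law of the observations is the same for all flat connections. Let $x_1,\dots,x_m$ be the standard degree-one classes of the torus. The sum of the flat real line bundles with first Stiefel--Whitney classes $x_1,\dots,x_i$ has $w_i=x_1\cdots x_i\neq0$ modulo $2$. Add trivial summands and compare with the trivial bundle.

(2) For $a<b$, let $L_{ab}$ be the line bundle with $c_1=x_ax_b$. The Chern character identifies $K^0(M)$ with the even part of the integral exterior algebra on $x_1,\dots,x_m$, and it sends $L_{ab}-1$ to $x_ax_b$.

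Let $j$ be the least integer with $4j\geq m$. The Chern characters of $E_0$ and $E_1$ agree in degrees less than $2j$. So in $K^0(M)$ we can write
\[
E_1=P(L),\qquad E_0=P(L)+Q(L),
\]
where $P$ and $Q$ are integer polynomials in the $L_{ab}$, and $Q$ vanishes to order at least $j$ at $(1,\dots,1)$.

Choose a polynomial $R$ such that $R$, $P+R$, and $P+Q+R$ have nonnegative integer coefficients and $R(1,\dots,1)\geq m$. Let $W=R(L)$. In rank at least $m/2$, a complex bundle is determined by its class in $K^0(M)$. So $E_1\oplus W$ and $E_0\oplus W$ are isomorphic to the sums of line bundles given by the monomials of $P+R$ and of $P+Q+R$. The vanishing of $Q$ to order $j$ says that the two lists of exponents have the same moments of order less than $j$. Lemma~\ref{matching} applies.

(3) Let $m/2\leq2i\leq m$. Apply Lemma~\ref{matching}, with $j=i$, to the positive and the negative monomials of
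\[
(L_{12}-1)(L_{34}-1)\cdots(L_{2i-1,2i}-1).
\]
The Chern characters of the two bundles agree below degree $2i$ and differ by $x_1\cdots x_{2i}$ in degree $2i$. So their rational classes $c_i$ differ. If $i$ is even, the complexifications of the underlying real bundles have Chern characters that first differ in degree $2i$, by $2x_1\cdots x_{2i}$. So their classes $p_{i/2}$ differ. Adding trivial summands covers all larger ranks.
\end{proof}

\subsection{Worst-case errors}

The proof of Theorem~\ref{thmA} averages the errors of the inliers instead of merely bounding them. This cannot be avoided.

\begin{prop}\label{adversary}
Let $M$ be oriented of even dimension $m$, let $G=U(d)$ with $d\geq m/2$, and let $p<1$ and $\sigma>0$. Suppose that an adversary, who sees which edges are outliers, chooses the error of each inlier subject to $\|\xi-\id\|\leq\sigma$. Then the isomorphism class of $E$ is not recoverable.
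\end{prop}

\begin{proof}
Let $E_1$ be the pullback of a generator of $\widetilde K^0(S^m)$ along the map that collapses the complement of a small ball in $M$. It has $c_{m/2}\neq0$ and is trivial outside the ball. Fix a connection on it.

Let $x$ lie in the concentric ball of half the radius. Extending the clutching function radially from $x$ gives a frame of $E_1$ on $M\setminus\{x\}$. In this frame, the connection form has norm at most $C/\operatorname{dist}(\cdot,x)$, with $C$ independent of $x$.

Fix a large constant $R$. With probability tending to $1$, there is a vertex $x$ in the smaller ball such that all edges within distance $R/n$ of $x$ are outliers. In the frame associated with $x$, every other edge has $\|\tau_e-\id\|\leq C'/R\leq\sigma$. So the adversary can make $\Omega_e=\id$ on all inliers.

With random frames, the observations are then a uniformly random change of frames applied to a cochain that is $\id$ on the inliers and Haar distributed on the outliers. The trivial flat bundle with error-free inliers produces the same law.
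\end{proof}

\section{Future work}\label{future}

\paragraph{Surfaces.}
For continuous groups, synchronization over long distances fails in the plane \cite{AMMSS}, so Section~\ref{segments} does not extend to $m=2$. We expect that the Euler class of a circle bundle over an oriented surface is still recoverable for $p>1/2$ and small $\sigma$. We have not proved this.

\paragraph{Larger noise.}
Theorems~\ref{thmA} and~\ref{thmC} locate the transition exactly in the limit of small noise. Its position for a fixed noise level $\sigma$ is open.

\paragraph{Point clouds.}
We used the mesh through the percolation estimates and through the exact normalization in Lemma~\ref{moments}. It would be useful to have versions of both for nearest-neighbor graphs of random samples, with an unknown noise law.

\appendix
\section{Technical details}\label{appendix}

\subsection{Unpredictable paths}

The next lemma adapts \cite{BPP,HM}. We need paths with both endpoints fixed, with sublinear width, and with a small state space.

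\begin{lem}\label{paths}
There are absolute constants $\epsilon_0,C>0$ such that, for every $T\geq1$, there is a random function $S:\{0,\dots,T\}\to\R^2$ with the following properties.
\begin{enumerate}
\item $|S(t+1)-S(t)|\leq1$ and $|S(t)|\leq C\min(t,T-t)^{2/3}$.
\item If $S'$ is an independent copy and $N=\#\{t:|S(t)-S'(t)|\leq24\}$, then $\Ex(1+\epsilon_0)^N\leq2$.
\item $S(t)$ is a function of $t$ and of the state at time $t$ of a Markov chain with $O(T^{8/3})$ states.
\end{enumerate}
\end{lem}

\begin{proof}
Let $b=101^4$. The two coordinates of $S$ are independent copies of $\sum_{j\geq1}S_j$, where $S_j$ is piecewise linear with nodes at the multiples of $b^{3j}$. At each node in $[b^{3j},T-b^{3j}]$, its value is $b^{2j-2}$ times an independent \define{digit}, uniform in $\{0,\dots,b^2-1\}$. At all other nodes its value is $0$.

The function $S_j$ vanishes at $0$ and $T$, is bounded by $b^{2j}$, and has slope at most $b^{-j}$. Summing over $j$ gives (1). For (3), take as state the digits at the two nodes surrounding $t$, for both coordinates and for each level with $b^{3j}\leq T$.

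For (2), let $\mathcal F_t$ be generated by the digits of $S$ and $S'$ whose level $j$ and node $x$ satisfy $x<t+b^{3j}$. These determine both paths up to time $t$. Fix $s>t$, put $r=\min(s-t,T-s)$, and suppose that $r\geq2b^3$. Let $J$ be the largest integer with $2b^{3J}\leq r$.

Consider one coordinate of $S$. For each $j\leq J$, the node of level $j$ nearest to $s$ carries a digit $U_j$ that is independent of $\mathcal F_t$. Its coefficient in $S(s)$ lies between $b^{2j-2}/2$ and $b^{2j-2}$. Condition on $S'$ and on all other digits. The digits below level $j$ move $S(s)$ by at most $2b^{2j-2}$. So, given $U_J,\dots,U_{j+1}$, at most $101$ values of $U_j$ allow this coordinate to lie in a prescribed interval of length $48$. It therefore lies in that interval with probability at most $(101/b^2)^J=b^{-7J/4}$.

Using both coordinates, and enlarging the constant to cover small $r$, we get
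\[
\Prob\big(|S(s)-S'(s)|\leq24\ \big|\ \mathcal F_t\big)\leq C(1+r)^{-7/6}.
\]
This is summable in $s$, uniformly in $t$ and $T$. So there is $C_1$ that bounds both $\Ex N$ and the conditional expected number of close times after any $t$. Summing over increasing lists of close times gives $\Ex\binom Ni\leq C_1^i$. With $\epsilon_0=1/(2C_1)$, we obtain
\[
\Ex(1+\epsilon_0)^N=\sum_i\epsilon_0^i\,\Ex\binom Ni\leq2.\qedhere
\]
\end{proof}

\subsection{Disjoint polygons}

A \define{polygon} is an embedded closed curve in $M$ that avoids the $(m-2)$-skeleton and consists of finitely many sides parallel to the axes of the cubes.

\begin{lem}\label{polygons}
Let $m\geq3$, let $c$ be a piecewise smooth loop, and let $\eta>0$. There is $r$ such that, for every $N$, there are $N$ pairwise disjoint polygons with at most $r$ sides, each joined to $c$ by a homotopy of area less than $\eta$.
\end{lem}

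\begin{proof}
By general position, we can perturb $c$ to an embedded loop that avoids the $(m-2)$-skeleton. Approximating this loop by a simple closed path in a fine mesh gives one polygon $c_0$, joined to $c$ by a homotopy of area less than $\eta/2$. The cubical metric is flat near $c_0$.

Cut $c_0$ at a point $o$ inside a side. Choose a vector at $o$ with all coordinates $\pm1$, continue it parallel along $c_0$, and translate the cut polygon by $s$ times this vector. For small $s>0$, distinct translates are disjoint away from $o$. Indeed, near a side or a corner they differ in a coordinate that is constant along the side or sides involved, and such a coordinate exists because $m\geq3$.

Take coordinates centered at $o$. Trim or extend the two ends of the translate so that they stop at corners of the cube $[-s,s]^m$, on opposite faces. Join these corners by at most $m$ edges of that cube. Near $o$, every point of the resulting polygon has $s$ as its second largest absolute coordinate. So the polygons for different $s$ are disjoint there too.

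Each has a number of sides bounded in terms of $c_0$ and $m$, and is joined to $c_0$ by a homotopy of area $O(s)$. Take $N$ small values of $s$.
\end{proof}

\end{document}
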